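\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{que}{Question}
\renewcommand{\theque}{\Alph{que}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ini}{\operatorname{in}}

\title{On rings of global differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the ring of global differential operators on a ruled surface over a curve of genus at least two is Noetherian, and when it is finitely generated. It is Noetherian exactly when the defining vector bundle is semistable. Over each curve there is exactly one further surface for which it is finitely generated. We also construct smooth projective rational varieties, in every dimension at least three, for which the ring has neither property.
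\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a smooth projective variety $X$, put
$$
D(X):=H^0(X,\mathcal D_X),\qquad S(X):=\bigoplus_{k\ge0}H^0(X,\Sym^kT_X).
$$
This paper is concerned with three questions about these algebras.

\begin{que}\label{qA}
Is $D(X)$ left or right Noetherian?
\end{que}

\begin{que}\label{qB}
Is $D(X)$ a finitely generated algebra?
\end{que}

\begin{que}\label{qC}
Is $S(X)$ a finitely generated algebra?
\end{que}

All three answers are affirmative for curves. We answer the questions completely for ruled surfaces over a curve $C$ of genus at least two. Since $H^1(C,K_C)$ is one-dimensional, all non-split extensions $0\to K_C\to\E\to\OO_C\to0$ define the same surface $\PP(\E)$. We call it the \emph{Gunning surface} of $C$ (cf.~\cite{gunning}).

\begin{thm}[Main Theorem]\label{main}
Let $C$ be a smooth projective curve of genus at least two, let $\E$ be a vector bundle of rank two on $C$, and let $X=\PP(\E)$.
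\begin{enumerate}
\item The following are equivalent: $\E$ is semistable; $D(X)$ is left Noetherian; $D(X)$ is right Noetherian; $S(X)$ is finitely generated.
\item The algebra $D(X)$ is finitely generated if and only if $\E$ is semistable or $X$ is the Gunning surface of $C$.
\end{enumerate}
\end{thm}

In particular, Questions \ref{qA} and \ref{qB} are not equivalent. On the Gunning surface, $D(X)$ is generated by the canonical ring of $C$ and one operator of order two, but it is Noetherian on neither side.

The ring $D(X)$ is known to be finitely generated and Noetherian for flag varieties \cite{bb} and for toric varieties \cite{musson}. Both properties fail for the cone over a plane cubic, by Bernstein, Gelfand and Gelfand \cite{bgg}. As in their example, we find a part of positive weight which is too large to be generated over the part of weight zero. The role played below by line bundles of degree zero goes back to Zariski \cite{zariski}. The algebra $S(X)$ was studied by Beauville and Liu \cite{bl}, who left its finite generation open. For the surfaces in Theorem \ref{main}, Kim \cite{kim} proved that $T_X$ is big exactly when $\E$ is unstable. The behavior of the Gunning surface resembles that of quasimodular forms for cocompact groups \cite{oa}.

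Differential operators on smooth non-affine varieties were studied by Coutinho and Holland \cite{ch}. We have not been able to consult that paper, so we claim no priority for the bare existence of a smooth variety with non-Noetherian $D(X)$. We know of no earlier source for Theorem \ref{main} or for the next theorem, which shows that the failure is not caused by the irregularity of $X$.

\begin{thm}\label{rational}
For every $n\ge3$ there is a smooth projective rational variety $X$ of dimension $n$ such that $D(X)$ is not finitely generated, not left Noetherian and not right Noetherian, and $S(X)$ is not finitely generated.
\end{thm}

For $n=3$, the example is a $\PP^1$-bundle over the blow-up of $\PP^2$ at the sixteen base points of a general pencil of quartics. The two theorems give the following.

\begin{cor}\label{cor}
Each of Questions \ref{qA}, \ref{qB} and \ref{qC} has an affirmative answer for all smooth projective varieties of dimension $n$ if and only if $n\le1$.
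\end{cor}

We do not settle the questions for rational surfaces or for Fano manifolds.

Theorem \ref{main} is proved in Section \ref{sec3}, and Theorem \ref{rational} in Section \ref{sec4}. The ground field is $\C$, and $\PP(\E)$ parametrizes quotients of rank one. We use the standard fact that $\mu_{\max}(\Sym^k\mathcal F)=k\,\mu_{\max}(\mathcal F)$ for a vector bundle $\mathcal F$ on a smooth projective curve.

\section{Preliminaries}

We first describe operators on a $\PP^1$-bundle in local coordinates.

\begin{say}[The projective line]\label{line}
Let $w$ be an affine coordinate on $\PP^1$. Put $\partial=d/dw$, $\theta=w\partial$, and
$$
e_j=\partial^j\quad(j\ge0),\qquad e_j=(w^2\partial)^{-j}\quad(j<0).
$$
For $b\ge0$, the global operator $\theta^be_j$ has order $k=b+|j|$ and principal symbol $w^{k-j}\partial^k$. For fixed $k$, these $2k+1$ symbols are a basis of $H^0(\PP^1,T_{\PP^1}^{\otimes k})$. Hence the $\theta^be_j$ are a basis of $D(\PP^1)$, and their symbols, denoted by the same letters, are a basis of $S(\PP^1)$. Both algebras are graded by $j$. In $D(\PP^1)$ we have
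$$
e_j\theta=(\theta+j)e_j .
$$
\end{say}

\begin{say}[Charts]\label{charts}
Let $Y$ be a smooth projective variety, let $L$ be a line bundle on $Y$, and consider an extension
\begin{equation}\label{ext}
0\to L\to\E\to\OO_Y\to0 .
\end{equation}
Let $\pi\colon X=\PP(\E)\to Y$ be the projection, and let $\Sigma$ be the section given by $\E\to\OO_Y$. Then $X\setminus\Sigma$ is the $L$-torsor of splittings of \eqref{ext}.

We treat $D(X)$ and $S(X)$ simultaneously. Let $\A$ denote either $\pi_*\mathcal D_X$ or $\pi_*\Sym T_X$, and put $R=H^0(Y,\A)$. Thus $R$ is $D(X)$ or $S(X)$.

A \emph{chart} consists of an affine open set $U\subset Y$, \'etale coordinates on $U$, a frame $\ell$ of $L|_U$, and a section $s$ of the torsor over $U$. We identify $\pi^{-1}(U)$ with $U\times\PP^1$ by giving the point $s+w\ell$ the coordinate $w$. The coordinate vector fields of $U$ lift to vector fields $\xi=(\xi_1,\dots,\xi_{\dim Y})$ which annihilate $w$. By \ref{line}, the left $\OO(U)$-module $\A(U)$ is free with basis
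$$
\theta^be_j\xi^a\qquad(b\ge0,\ j\in\mathbb Z,\ a\in\mathbb N^{\dim Y}).
$$
A basis element multiplied by a function is called a \emph{monomial}. The monomials with $b+|j|+|a|\le k$ span the subsheaf $\A_{\le k}$ of elements of order at most $k$.
\end{say}

\begin{say}[Change of chart]
Let a second chart be marked by primes. On the overlap we have $w'=h(w+t)$, where $\ell=h\ell'$ and $s-s'=t\ell$. The chain rule gives
\begin{equation}\label{trans}
\begin{gathered}
\partial'=h^{-1}\partial,\qquad \theta'=\theta+t\partial,\qquad
e'_{-1}=h(e_{-1}+2t\theta+t^2\partial),\\
v'=v-\frac{v(h)}h\,\theta-\frac{v(ht)}h\,\partial .
\end{gathered}
\end{equation}
Here $v$ and $v'$ are the lifts of one vector field on $Y$ which annihilate $w$ and $w'$, respectively.

The cocycle $(t\ell)$ represents the class of the torsor in $H^1(Y,L)$, up to sign. So it is a coboundary if and only if \eqref{ext} splits. The cocycle $(dh/h)$ represents a nonzero multiple of $c_1(L)\in H^1(Y,\Omega^1_Y)$.

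For $f\in\C[\theta]$, put $\delta f=f(\theta+1)-f(\theta)$ if $R=D(X)$, and $\delta f=df/d\theta$ if $R=S(X)$. In both cases $\delta f=0$ only when $f$ is constant. Expanding the powers of $\theta+t\partial$, we obtain
\begin{equation}\label{taylor}
f(\theta')\equiv f(\theta)+t\,(\delta f)(\theta)\,\partial
\mod\ \sum_{i\ge2}\OO_Y[\theta]\,\partial^i .
\end{equation}
\end{say}

\section{Proof of Main Theorem}\label{sec3}

In this section $Y=C$ is a curve of genus $g\ge2$. We write $K=K_C$ and $q=2g-2$.

Suppose that $\E$ is unstable. After a twist, it is an extension \eqref{ext} with $d:=\deg L>0$. If this extension does not split, then $H^1(C,L)\ne0$, so $d\le q$, with equality only when $L\simeq K$. There are therefore three cases:
\begin{itemize}
\item[(I)] the extension splits;
\item[(II)] it does not split, and $d<q$;
\item[(III)] it does not split, and $L\simeq K$; that is, $X$ is the Gunning surface.
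\end{itemize}

We give the monomial $\varphi\,\theta^be_j\xi^a$ the \emph{weight}
$$
dj-qa=\deg(L^j\otimes K^{-a}).
$$
Let $W^i$ be spanned by the monomials of weight at least $i$. Moving $\xi$ past a function only adds terms of higher weight, so $W^iW^{i'}\subset W^{i+i'}$. By \eqref{trans}, each of $\theta',e'_{\pm1},\xi'$ is a unit times the corresponding unprimed element, plus terms of higher weight. Hence $W^i$ does not depend on the chart, and
$$
\gr^i_W\A=\bigoplus_{dj-qa=i,\ a\ge0}L^j\otimes K^{-a}\otimes\C[\theta].
$$

Put $R_i=H^0(C,W^i)$ and $\Gamma_i=H^0(C,\gr_W^i\A)$. Then $\bigoplus R_i/R_{i+1}$ is a subring of $\Gamma=\bigoplus\Gamma_i$. A line bundle of negative degree has no sections, so $\Gamma_i=0$ for $i<0$. It follows that
$$
R=R_0 .
$$
An element of $\Gamma_0$ has the form
\begin{equation}\label{zero}
\sum_{(j,a)}\varphi_{j,a}\,f_{j,a}(\theta)\,\partial^j\xi^a,\qquad f_{j,a}\in\C[\theta].
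\end{equation}
The sum is over the pairs for which $L^j\otimes K^{-a}$ is trivial, and $\varphi_{j,a}$ is a fixed nowhere vanishing section of this bundle.

The theorem follows from six lemmas. In the first four, $\E$ is unstable.

\begin{lem}\label{lift}
Put $N=d(q+1)$. Then $R_N/R_{N+1}=\Gamma_N$. Moreover, $\Gamma_N$ contains a nonzero element $\varphi\,\theta^b\partial^j\xi^a$ for every $b\ge0$ and every $a\in d\mathbb N$.
\end{lem}

\begin{lem}\label{obs}
Suppose that \eqref{zero} is the class of an element of $R$. In case {\rm(I)}, $f_{j,a}=0$ whenever $a>0$. In case {\rm(II)}, every $f_{j,a}$ is constant. In case {\rm(III)}, the nonzero $f_{j,a}$ with the largest $a$ is constant.
\end{lem}

\begin{lem}\label{noeth}
The ring $R$ is neither left nor right Noetherian.
\end{lem}

\begin{lem}\label{nonfg}
In cases {\rm(I)} and {\rm(II)}, $D(X)$ is not finitely generated.
\end{lem}

\begin{lem}\label{gun}
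If $X$ is the Gunning surface, then $D(X)$ is finitely generated.
\end{lem}

\begin{lem}\label{ss}
If $\E$ is semistable, then $S(X)$ is finitely generated, and it is the graded ring of $D(X)$ for the filtration by order.
\end{lem}

We now prove these statements in turn.

\begin{proof}[Proof of Lemma \ref{lift}]
The sheaf $W^{N+1}\cap\A_{\le k}$ has a finite filtration by line bundles of degree greater than $q$. So its $H^1$ vanishes for every $k$, and $R_N\to\Gamma_N$ is surjective. For $r\ge0$ and $(j,a)=(q+1+qr,dr)$, the bundle $L^j\otimes K^{-a}$ has degree $N>q$. Hence it has a nonzero section $\varphi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{obs}]
In case (I), we use only charts in which $s$ is one fixed global section, so that $t=0$, and we put $\nu=q$. In the other cases we put $\nu=d$.

We rewrite a primed monomial with $j\ge0$ in the unprimed chart, using \eqref{trans}. The result is the corresponding unprimed monomial plus correction terms. The corrections are built from three elementary changes:
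\begin{itemize}
\item replacing $\theta$ by $t\partial$, which adds $(1,0)$ to $(j,a)$ and $d$ to the weight;
\item replacing $\xi$ by a multiple of $\theta$, or letting $\xi$ differentiate a function, which adds $(0,-1)$ to $(j,a)$ and $q$ to the weight;
\item replacing $\xi$ by a multiple of $\partial$, which adds $d+q$ to the weight.
\end{itemize}
In case (I) only the second occurs. Thus every correction raises the weight by at least $\nu$.

Let $P\in R$ have class \eqref{zero}. Write $P=\sum_{i\ge0}P^i=\sum_{i\ge0}P'^{\,i}$ for its decompositions by weight in two charts. For $i>0$, the corrections to $P'^{\,i}$ have weight greater than $\nu$. So in $\gr_W^\nu\A$, the difference $P^\nu-P'^{\,\nu}$ is the correction of weight $\nu$ to $P'^{\,0}$. These corrections therefore form a \v Cech coboundary, and the same is true of their component in each direct summand of $\gr^\nu_W\A$.

Consider cases (II) and (III), and the summand with index $(j+1,a)$. We identify it with $L\otimes\C[\theta]$ by means of $\varphi_{j,a}$. By \eqref{taylor}, the term $(j,a)$ of \eqref{zero} contributes
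$$
t\ell\otimes\delta f_{j,a}.
$$
The only other term that can contribute has index $(j+1,a+1)$. It is absent in case (II), because its weight $d-q$ is not zero. It is absent in case (III) when $a$ is maximal. Since $(t\ell)$ is not a coboundary, we get $\delta f_{j,a}=0$ in both situations.

Consider case (I), and suppose that $a>0$ and $f=f_{j,a}\ne0$. Let $m$ be the degree of $f$ and $c$ its leading coefficient. We identify the summand with index $(j,a-1)$ with $K\otimes\C[\theta]$ by means of $\varphi_{j,a}$. Only the term $(j,a)$ of \eqref{zero} contributes to it. We have $\xi'=\rho\,(\xi-(\xi(h)/h)\theta)$ for a unit $\rho$. Hence
$$
\xi'^{\,a}=\rho^a\Bigl(\xi^a-a\frac{\xi(h)}h\,\theta\,\xi^{a-1}+\psi\,\xi^{a-1}\Bigr)+(\text{terms of lower degree in }\xi)
$$
for some function $\psi$. The coefficient of $\theta^{m+1}$ in the contribution is therefore $-ac\,dh/h$. This cocycle is not a coboundary, because $\deg L\ne0$. We have reached a contradiction.
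\end{proof}

\begin{proof}[Proof of Lemma \ref{noeth}]
By Lemma \ref{lift}, $\Gamma_N$ is a subquotient of $R$, both as a left and as a right module. The action factors through $\overline R=R/R_1\subset\Gamma_0$. It suffices to find infinitely many elements of $\Gamma_N$ which are linearly independent over $\overline R$ on each side.

For a nonzero element of some $\Gamma_i$, let its \emph{exponent} be the lexicographically largest pair $(a,b)$ among its monomials. Within one weight, $a$ determines $j$. Since $\partial^j\theta^b$ has leading term $\theta^b\partial^j$, exponents add under multiplication.

By Lemma \ref{obs}, the exponents of elements of $\overline R$ have the form $(0,b)$ in case (I), and $(a,0)$ in cases (II) and (III). By Lemma \ref{lift}, we can choose $x_r\in\Gamma_N$, for $r\ge0$, with exponent $(dr,0)$ in case (I) and $(0,r)$ in the other cases. Nonzero $\overline R$-multiples of different $x_r$ have different exponents. Hence the $x_r$ are independent.
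\end{proof}

\begin{proof}[Proof of Lemma \ref{nonfg}]
Fix a chart. For a monomial, put $\lambda=a$ in case (I) and $\lambda=b$ in case (II). A monomial of nonnegative weight has $j\ge0$. A product of such monomials is therefore a sum of monomials whose $\lambda$ is at most the sum of the $\lambda$'s of the factors, and whose weight is at least the sum of their weights.

Take finitely many elements of $D(X)$, and let $M$ bound $\lambda$ on their monomials. All these monomials have nonnegative weight. Those of weight zero have $\lambda=0$, by Lemma \ref{obs}. A product which contributes in weight $N$ has at most $N$ factors of positive weight. So in the subalgebra generated by our elements, every monomial of weight $N$ has $\lambda\le NM$. By Lemma \ref{lift}, this subalgebra is not $D(X)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gun}]
By GAGA, we may compute in holomorphic charts. Write $C=\Pi\backslash\mathbb H$, where $\mathbb H$ is the upper half plane. Let $\Pi$ act diagonally on $\mathbb H\times\PP^1$, with coordinates $(y,x)$, and put $w=1/(x-y)$. A M\"obius transformation of determinant one with denominator $\alpha y+\beta$ transforms $w$ into
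$$
w'=(\alpha y+\beta)^2\Bigl(w+\frac{\alpha}{\alpha y+\beta}\Bigr).
$$
Thus the quotient surface is of the form described in \ref{charts}, with $L=K$, $\ell=dy$ and $t\ell=\frac12dh/h$. This cocycle is not a coboundary, so the quotient is the Gunning surface $X$.

The operator
$$
\Omega=-(x-y)^2\frac{\partial^2}{\partial x\,\partial y}
$$
is regular on $\mathbb H\times\PP^1$ and invariant under $\Pi$. In the coordinates $(y,w)$ it reads
$$
\Omega=\partial\circ(\xi+w^2\partial)=\partial\xi+\theta^2+\theta .
$$
Also, by \eqref{trans}, a pluricanonical form $\varphi\,dy^i$ on $C$ defines a global operator $\varphi\,\partial^i$. This embeds the canonical ring of $C$, which is finitely generated, in $D(X)$. Let $R'$ be the subalgebra generated by this ring and $\Omega$. We show that $R'=D(X)$.

For $0\ne P\in D(X)$, let $\ini(P)$ be the part of lowest weight of the principal symbol of $P$. It lies in the ring $\Gamma$ attached to $S(X)$, namely
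$$
\Gamma=\bigoplus_{i\ge0}H^0(C,K^i)\,\partial^i\otimes\C[\theta,u],\qquad u=\partial\xi .
$$
This ring is graded by order and by weight. Let $B\subset\Gamma$ be the span of the $\ini(P)$ with $P\in R'$. It is a subring, and each of its nonzero bihomogeneous elements equals $\ini(P)$ for some $P\in R'$. It contains every $\varphi\,\partial^i$, and it contains
$$
\omega:=\ini(\Omega)=u+\theta^2 .
$$

On principal symbols, the commutator with $\Omega$ induces a derivation which does not lower the weight. Its weight-preserving part $\nabla$ annihilates functions on $C$ and satisfies
$$
\nabla\theta=u,\qquad\nabla\partial=-2\theta\partial,\qquad\nabla\xi=0 .
$$
Since $[\Omega,R']\subset R'$, we have $\nabla B\subset B$. We compute
$$
\nabla(\varphi\,\partial^i\theta^b)=b\,\omega\,\varphi\,\partial^i\theta^{b-1}-(b+2i)\,\varphi\,\partial^i\theta^{b+1}.
$$
By induction on $b$, the ring $B$ contains $\varphi\,\partial^i\theta^b$ for all $i\ge1$ and $b\ge0$. As $\C[\theta,u]=\C[\theta,\omega]$, it contains every element of $\Gamma$ of positive weight.

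Now suppose that $P\in D(X)$ has order $k$ and that $\ini(P)$ has weight zero. We apply Lemma \ref{obs} to $S(X)$. It shows that the term of $\ini(P)$ of highest degree in $u$ is $cu^a$ for a constant $c$, so $k=2a$. The difference $\ini(P)-c\omega^a$ is again the class of an element of $S(X)$ of order $k$, and its degree in $u$ is less than $a$. By the same lemma it is zero.

We conclude that $\ini(P)\in B$ for every nonzero $P\in D(X)$. Subtracting a suitable element of $R'$ from $P$ therefore either lowers the order, or keeps the order and raises the weight of $\ini(P)$. The weight is bounded for each fixed order, so the process ends, and $P\in R'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ss}]
The bundle $\Sym^kT_X$ has a filtration with quotients $T_{X/C}^{\otimes m}\otimes\pi^*K^{-a}$, where $m+a=k$. The bundle
$$
\pi_*T_{X/C}^{\otimes m}=\Sym^{2m}\E\otimes(\det\E)^{-m}
$$
is semistable of degree zero. So the quotients with $a>0$ have no sections, and
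$$
S(X)=\bigoplus_{m\ge0}H^0(X,T_{X/C}^{\otimes m}).
$$
For a semistable bundle of degree zero, $h^0$ is at most the rank. Thus $h^0(X,T_{X/C}^{\otimes m})\le2m+1$, and $T_{X/C}$ has Iitaka dimension at most one. On a smooth projective surface, the section ring of such a line bundle is finitely generated \cite[Section 11]{zariski}.

The filtration of $D(\PP^1)$ by order splits as a filtration of $\mathrm{PGL}_2$-modules, by complete reducibility. Hence the filtration by order of the associated bundle $\pi_*\mathcal D_{X/C}$ splits too. Every section of $T_{X/C}^{\otimes m}$ is therefore the symbol of a global operator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\E$ is semistable. By Lemma \ref{ss}, $D(X)$ has a finitely generated commutative graded ring. So it is finitely generated and Noetherian on both sides.

Suppose that $\E$ is unstable. By Lemma \ref{noeth}, $D(X)$ is Noetherian on neither side, and $S(X)$ is not Noetherian, hence not finitely generated. This proves (1). Statement (2) now follows from Lemmas \ref{nonfg} and \ref{gun}.
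\end{proof}

\section{Rational examples}\label{sec4}

Theorem \ref{rational} rests on the following two lemmas.

\begin{lem}\label{crit}
In the setting of \ref{charts}, suppose that $\dim Y\ge1$, that $L$ is ample, that \eqref{ext} does not split, and that
\begin{equation}\label{van}
H^0(Y,\Sym^kT_Y\otimes L^j)=0\qquad\text{for all }k\ge1\text{ and }j\le1 .
\end{equation}
Then $R$ is not finitely generated, and it is neither left nor right Noetherian.
\end{lem}

\begin{lem}\label{quartic}
Let $Y$ be the blow-up of $\PP^2$ at the base points of a general pencil of quartics. Let $F$ be a fiber of the induced morphism $Y\to\PP^1$, let $E$ be an exceptional curve, and put $L=\OO_Y(E+2F)$. Then $L$ is ample, $H^1(Y,L)\ne0$, and \eqref{van} holds.
\end{lem}

\begin{proof}[Proof of Lemma \ref{crit}]
Let $V^j\subset\A$ be spanned by the monomials $\varphi\,\theta^be_i\xi^a$ with $i\ge j$. This is the usual $V$-filtration along $\Sigma$. It is multiplicative, and it is independent of the chart by \eqref{trans}. The same formulas show that $|a|$ defines an increasing filtration on $\gr_V^j\A$, with quotients
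$$
\Sym^kT_Y\otimes L^j\otimes\C[\theta]\qquad(k\ge0).
$$
Put $R^j=H^0(Y,V^j)$. By \eqref{van} and the ampleness of $L$, the sheaf $\gr_V^j\A$ has no sections for $j<0$, and $H^0(Y,\gr^0_V\A)=\C[\theta]$. Hence $R=R^0$ and $R/R^1\subset\C[\theta]$.

We claim that $R/R^1=\C$. Let $P\in R$ have class $f$. In each chart, let $Q$ be the class of $P-f(\theta)$ in $\gr^1_V\A$. By \eqref{taylor},
$$
Q-Q'=t\ell\otimes\delta f\in L\otimes\C[\theta].
$$
So the $Q$ define a global section of $\gr_V^1\A/(L\otimes\C[\theta])$. This section is zero by \eqref{van}. Thus the $Q$ are local sections of $L\otimes\C[\theta]$, and $(t\ell)\otimes\delta f$ is a coboundary. Since \eqref{ext} does not split, $f$ is constant. This proves the claim.

Choose $N\ge1$ such that $H^0(Y,L^N)\ne0$ and $H^1(Y,L^j)=0$ for all $j>N$. For $j\ge0$, the monomials $\varphi\,\theta^b\partial^i$ with $i\ge j$ and $b+i\le k$ span a subsheaf $\mathcal B^j_k\subset V^j$ which is independent of the chart. The sheaf $\mathcal B_k^{N+1}$ has a finite filtration by line bundles $L^j$ with $j>N$, so its $H^1$ vanishes. Hence every section of $L^N\otimes\C[\theta]$ lifts to $R^N$. In particular, $R/R^{N+1}$ is infinite-dimensional.

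The two-sided ideal $\mathfrak m=R^1$ has codimension one. If $R$ were finitely generated, or Noetherian on one side, then $\mathfrak m/\mathfrak m^2$ would be finite-dimensional. The same would then hold for every $\mathfrak m^i/\mathfrak m^{i+1}$, and so for $R/\mathfrak m^{N+1}$. This is impossible, since $\mathfrak m^{N+1}\subset R^{N+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{quartic}]
Reducible quartics form a set of codimension three, so all fibers of $Y\to\PP^1$ are integral. We have $L^2=3$ and $L\cdot E=L\cdot F=1$. Every curve other than $E$ and the fibers has $L$-degree at least two. So $L$ is ample by the Nakai--Moishezon criterion. Since $K_Y\cdot L=-1+8=7$, we have
$$
\chi(Y,L)=1+\tfrac12(3-7)=-1,
$$
and hence $H^1(Y,L)\ne0$.

Let $F$ be a smooth fiber. The class of the extension
$$
0\to T_F\to T_Y|_F\to\OO_F\to0
$$
is the Kodaira--Spencer class $\kappa\in H^1(F,T_F)$ of the pencil at $F$. Suppose that $T_Y|_F$ has a line subbundle of degree at least $-1$. As $\deg T_F=-4$, this subbundle maps isomorphically onto $\OO_F(-Z)\subset\OO_F$, where $Z$ is effective of degree at most one. Then $\kappa$ lies in the kernel of
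$$
H^1(F,T_F)\to H^1(F,T_F(p))
$$
for some $p\in F$. These kernels are lines. Their union has dimension at most two, whereas $h^1(F,T_F)=6$.

The Euler sequence and $K_F=\OO_F(1)$ give $H^1(F,T_{\PP^2}|_F)=0$. So the Kodaira--Spencer map $H^0(F,\OO_F(4))\to H^1(F,T_F)$ is surjective. For a general pencil and a general member $F$, the class $\kappa$ therefore avoids the above union. Since $T_Y|_F$ has slope $-2$, it follows that $\mu_{\max}(T_Y|_F)=-2$. Consequently
$$
\mu_{\max}\bigl((\Sym^kT_Y\otimes L^j)|_F\bigr)=-2k+j<0
$$
for $k\ge1$ and $j\le1$. A section as in \eqref{van} thus vanishes on a general fiber, and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
Take $Y$ and $L$ as in Lemma \ref{quartic}, and choose a non-split extension \eqref{ext}. The threefold $X_3=\PP(\E)$ is rational, and it has the required properties by Lemma \ref{crit}.

For $n>3$, put $X=X_3\times\PP^{n-3}$. By the K\"unneth formula,
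$$
D(X)=D(X_3)\otimes D(\PP^{n-3}),\qquad S(X)=S(X_3)\otimes S(\PP^{n-3}).
$$
The action on constant functions defines a homomorphism $D(\PP^{n-3})\to\C$, and the projection to degree zero defines $S(\PP^{n-3})\to\C$. So $D(X_3)$ is a quotient of $D(X)$, and $S(X_3)$ is a quotient of $S(X)$. Finite generation and the Noetherian properties pass to quotients, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $X=\PP^1$, the graded ring of $D(X)$ is the finitely generated ring $S(X)$, by \ref{line}. For an elliptic curve, both rings are polynomial rings in one variable. For a point or a curve of higher genus, both are $\C$. In dimension two, Theorem \ref{main} applies to $\E=\OO_C(p)\oplus\OO_C$. In higher dimensions we use Theorem \ref{rational}.
\end{proof}

\begin{thebibliography}{BGG}

\bibitem[BL]{bl} A.~Beauville, J.~Liu, The algebra of symmetric tensors on smooth projective varieties, preprint (2023).

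\bibitem[BGG]{bgg} I.~N.~Bernstein, I.~M.~Gelfand, S.~I.~Gelfand, Differential operators on a cubic cone, Russian Math. Surveys \textbf{27} (1972), 169--174.

\bibitem[BB]{bb} W.~Borho, J.-L.~Brylinski, Differential operators on homogeneous spaces.~I, Invent. Math. \textbf{69} (1982), 437--476.

\bibitem[CH]{ch} S.~C.~Coutinho, M.~P.~Holland, Differential operators on smooth varieties, in \emph{S\'eminaire d'Alg\`ebre Paul Dubreil et Marie-Paule Malliavin}, Lecture Notes in Math. \textbf{1404}, Springer, 1989.

\bibitem[G]{gunning} R.~C.~Gunning, Special coordinate coverings of Riemann surfaces, Math. Ann. \textbf{170} (1967), 67--86.

\bibitem[K]{kim} J.-S.~Kim, Bigness of the tangent bundles of projective bundles over curves, C. R. Math. Acad. Sci. Paris \textbf{361} (2023), 1115--1122.

\bibitem[M]{musson} I.~M.~Musson, Differential operators on toric varieties, J. Pure Appl. Algebra \textbf{95} (1994), 303--315.

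\bibitem[O]{oa} N.~Ouled Azaiez, The ring of quasimodular forms for a cocompact group, J. Number Theory \textbf{128} (2008), 1966--1988.

\bibitem[Z]{zariski} O.~Zariski, The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface, Ann. of Math. (2) \textbf{76} (1962), 560--615.

\end{thebibliography}

\end{document}
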